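# The sharp energy exponent for thin films prestrained by shallow curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez Bolaños and Lewicka found the optimal energy scaling of thin films with prestrain $\mathrm{Id}+h^{\alpha/2}S+h^{\gamma/2}zB$ when $\alpha\ge4$ and $\gamma\ge2$. For $\alpha<4$ they obtained upper bounds by convex integration. We determine the exact exponent for all $\alpha,\gamma>0$ and all smooth nondegenerate $S,B$. The proof replaces convex integration by a perturbation of a cylinder. We also extend the range of $\Gamma$-convergence, treat higher dimensions, and prove the bound $h^{2-\eta}$ for a large class of prestrains of order one.

## 1. Introduction

### Setting

Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz domain, let $\Omega^h=\omega\times(-h/2,h/2)$, and let $S,B\in C^\infty(\bar\omega,\mathbb R^{3\times3}_{\rm sym})$. As in [JL], for $\alpha,\gamma>0$ set
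$$A^h(x,z)=\mathrm{Id}+h^{\alpha/2}S(x)+h^{\gamma/2}zB(x),$$
$$I^h(u)=\frac1h\int_{\Omega^h}W\big(\nabla u\,(A^h)^{-1}\big),\qquad E_h=\inf_{W^{1,2}(\Omega^h,\mathbb R^3)}I^h .$$
The density $W$ is Borel, frame indifferent, zero on $SO(3)$ and $C^2$ near $SO(3)$. It satisfies $W\ge c\operatorname{dist}^2(\cdot,SO(3))$.

Let $\iota:\mathbb R^2\to\mathbb R^3$ be the inclusion, and write $F'=\iota^TF\iota$ for the tangential block of a matrix. Put
$$Q_3(F)=D^2W(\mathrm{Id})(F,F),\qquad Q_2(H)=\min\{Q_3(F):F'=H\}.$$
Both forms depend only on symmetric parts and are positive definite on symmetric matrices. We use the notation
$$f=-\operatorname{curl}\operatorname{curl}S',\qquad \epsilon=h^{\alpha/2},\qquad \delta=\min\{\alpha/2,\gamma\},\qquad \tau=h^{\delta/2},$$
$$\mu=\lim_{h\to0}\epsilon/\tau^2\in\{0,1\},\qquad \nu=\lim_{h\to0}h^{\gamma/2}/\tau\in\{0,1\}.$$
The range $\delta<2$ is exactly the complement of $\{\alpha\ge4,\ \gamma\ge2\}$. All estimates are for small $h$, with constants independent of $h$.

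### Best previous results

* For $\alpha\ge4$ and $\gamma\ge2$, [JL, Theorems 1.1 and 1.7] give the $\Gamma$-limits and the optimal exponent $\min\{\alpha,2+\gamma\}$.
* For $\alpha<4$, the construction of [JL, Theorem 1.4] gives $E_h\le Ch^\theta$ for $\theta<\min\{2+\gamma,\ \frac23+\frac{5\alpha}6,\ 2\alpha\}$. It uses $C^{1,1/5-}$ solutions of the Monge–Ampère equation. The $C^{1,1/3-}$ solutions of Cao, Hirsch and Inauen [CHI1] improve this to
$$\theta<\min\{2+\gamma,\ 1+\tfrac{3\alpha}4,\ 2\alpha\}.\tag{1}$$
* Lewicka [L] extended this method to dimension $d$ and codimension $k$. Combined with the full flexibility theorem of [CHIL], it gives $\theta<\min\{2+\alpha/2,2\alpha\}$ when $B=0$ and $k\ge d(d-1)/2+1$. This excludes the physical case $d=2$, $k=1$.
* On the line $\alpha=2\gamma$, Lewicka, Ochoa and Pakzad [LOP] proved a Monge–Ampère constrained lower bound for $0<\gamma<2$. For general $S$ they showed that it is the $\Gamma$-limit when $1<\gamma<2$. Prestrains independent of $x$ are treated in [BS].
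* For a general prestrain of order one in $\mathbb R^3$, the known bound is $E_h\le Ch^\theta$ for $\theta<1$, by Lewicka and Li [LL] together with [CHI2]. The range $1\le\theta<2$ is left open in [LL].

### New results

The nondegeneracy condition is
$$\nu\operatorname{curl}B'\not\equiv0\qquad\text{or}\qquad \nu\det B'\not\equiv\mu f.\tag{N}$$
For $\gamma>\alpha/2$ it says simply that $f\not\equiv0$.

**Theorem 1 (sharp exponent).**

(a) For all $\alpha,\gamma>0$ and every $\beta<\alpha/2$,
$$E_h\le C_\beta\,(h^{2+\beta}+h^{2+\gamma}).\tag{2}$$

(b) If $\delta<2$ and (N) holds, then $E_h\ge c\,h^{2+\delta}$ with $c>0$.

(c) If $\omega$ is simply connected and $f\equiv0$, then (2) holds for every $\beta<\alpha$.

Thus, if $\delta<2$ and (N) holds, then $E_h=h^{2+\delta+o(1)}$. If moreover $\gamma<\alpha/2$, then $E_h\asymp h^{2+\gamma}$. By (c), condition (N) is also necessary for this exponent when $\gamma>\alpha/2$ and $\omega$ is simply connected.

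Combining with [JL, Theorem 1.7], we obtain the following. If $\omega$ is simply connected, $f\not\equiv0$ and $\operatorname{curl}B'\not\equiv0$, then
$$\boxed{\ \lim_{h\to0}\frac{\log E_h}{\log h}=\min\Big\{2+\gamma,\ \max\Big\{\alpha,\ 2+\frac\alpha2\Big\}\Big\}\quad\text{for all }\alpha,\gamma>0.\ }$$
For example, at $\alpha=\gamma=1$ the exponent from [JL] is $3/2$, the exponent from (1) is $7/4$, and the true exponent is $5/2$.

**Theorem 2 (no loss).** Let $\omega$ be simply connected. Suppose that $S$ extends real-analytically to a neighbourhood of the closed convex hull of $\omega$, or that $f$ has no zero in $\bar\omega$. Then (2) holds with $\beta=\alpha/2$. Hence $E_h\asymp h^{2+\delta}$ if $\delta<2$ and (N) holds.

For the next theorem, define
$$\mathcal A=\big\{v\in W^{2,2}(\omega):\ \operatorname{sym}\nabla w+\tfrac12\nabla v\otimes\nabla v=\mu S'\text{ for some }w\in W^{1,2}(\omega,\mathbb R^2)\big\},$$
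$$J(v)=\frac1{24}\int_\omega Q_2(\nabla^2v+\nu B'),\qquad V^h[u]=\frac1\tau\Big(\frac1h\int_{-h/2}^{h/2}u\,dz-\iota x\Big).$$
Every $v\in\mathcal A$ satisfies $\det\nabla^2v=\mu f$. On simply connected $\omega$ this equation characterizes $\mathcal A$.

**Theorem 3 ($\Gamma$-limit).** Let $\delta<2$.

(a) Suppose $I^h(u^h)\le Ch^{2+\delta}$. After rigid motions and along a subsequence, $V^h[u^h]\to ve_3$ in $W^{1,2}$ with $v\in\mathcal A$, and $\liminf h^{-2-\delta}I^h(u^h)\ge J(v)$.

(b) Let $\delta>2/3$, and let $\gamma\ge\alpha/2$ or $\alpha>2+\gamma$. For each $v\in\mathcal A$ there are $u^h$ with $V^h[u^h]\to ve_3$ in $W^{1,2}$ and $h^{-2-\delta}I^h(u^h)\to J(v)$. Consequently $h^{-2-\delta}E_h\to\inf_{\mathcal A}J$, where $\inf\emptyset=\infty$.

(c) If $\gamma<\alpha/2$ and $B'$ is constant, then for every $S$,
$$h^{-2-\gamma}E_h\to\frac{|\omega|}{24}\min\{Q_2(F+B'):F=F^T,\ \det F=0\}.$$

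In higher dimensions we take $\omega\subset\mathbb R^d$ and $\Omega^h=\omega\times\{z\in\mathbb R^k:|z|<h/2\}$. The energy is normalized by $h^{-k}$, and $W$ satisfies the same hypotheses on $SO(d+k)$. Let
$$\mathfrak C(H)_{ijlm}=\partial_{il}H_{jm}+\partial_{jm}H_{il}-\partial_{im}H_{jl}-\partial_{jl}H_{im}.$$

**Theorem 4 (higher dimensions).** Let $d\ge2$, $k\ge d(d-1)/2$ and $0<\alpha\le4$. Let $A^h=\mathrm{Id}+h^{\alpha/2}S(x)$ with $S$ smooth and symmetric. Then $E_h\le C_\eta h^{2+\alpha/2-\eta}$ for every $\eta>0$. If $\mathfrak C(S')\not\equiv0$, then $E_h\ge ch^{2+\alpha/2}$.

**Theorem 5 (prestrain of order one).** Let $d=2$, $k=1$, and let $A^h=A$ be a fixed smooth positive definite field on $\overline{\Omega^1}$. Suppose the midplate metric $g=(A(\cdot,0)^2)'$ has geodesic coordinates:
$$g=\Psi^*\big(G(s,t)^2ds^2+dt^2\big)\tag{G}$$
for a smooth immersion $\Psi:\bar\omega\to\mathbb R^2$ and a smooth function $G>0$ on $\mathbb R^2$. Then $E_h\le C_\eta h^{2-\eta}$ for every $\eta>0$.

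Geodesic polar coordinates give (G) whenever $\bar\omega$ is a closed topological disc in a complete surface that avoids some point and its cut locus. This covers all discs in Cartan–Hadamard surfaces and all sufficiently small discs in any smooth surface. The exponent $2$ is optimal: for $A=A(x)$, one has $E_h\ge ch^2$ unless the curvatures $R_{1212},R_{1213},R_{1223}$ of $A^2$ all vanish [BLS].

**What is not proved.** For general smooth $S$ we do not reach the endpoint $\beta=\alpha/2$ in (2). By Theorem 3(b), when $4/3<\alpha<4$, $\gamma\ge\alpha/2$ and $\omega$ is simply connected, that endpoint is equivalent to the solvability of $\det\nabla^2v=f$ in $W^{2,2}(\omega)$. We do not identify the $\Gamma$-limit outside the range of Theorem 3(b). Our upper bounds also use more derivatives of $S$ than convex integration does.

**Method and credit.** We bend the film into a cylinder of curvature $\kappa$ slightly larger than $\sqrt\epsilon$. At a cylinder, the linearized metric equation can be solved by integration along the rulings. Each correction then gains a factor $\epsilon/\kappa^2$, and finitely many corrections suffice.

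The linearization goes back to Janet and Nash (see [HH]), and finite iteration with loss of derivatives is used by Källén [Kä]. Small-parameter methods for the Gauss–Codazzi equations go back to Poznyak [P]. The compactness argument follows [FJM2, LOP, JL]. The case $f>0$ of Theorem 2 is essentially the matching property of [LMP2, LOP]. For $d=4$, exact embeddings of nearly flat metrics with square-root bounds appear in the recent preprint [X].

## 2. The upper bound

In this section $n=d+k$, $\iota:\mathbb R^d\to\mathbb R^n$ is the inclusion, $A_0=A^h(\cdot,0)$, and $g=(A_0^2)'$. We write $\|\cdot\|_j$ for the $C^j$ norm.

**Lemma 6.** Let $y:\omega\to\mathbb R^n$ and $M:\omega\to\mathbb R^{n\times n}$ be Lipschitz. Suppose $M$ and $A^h$ take values in a fixed compact subset of $GL^+(n)$. If
$$\varrho=\|\nabla y-M\iota\|_{L^\infty}+\|(M^TM)'-g\|_{L^\infty}+h\|\nabla M\|_{L^\infty}+h\|\nabla A^h\|_{L^\infty}$$
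is small, then $E_h\le C\varrho^2$.

*Proof.* By Gram–Schmidt, write $M=O_MT_M$ and $A_0=O_AT_A$. Here $O_M,O_A\in SO(n)$, and $T_M,T_A$ are upper triangular with positive diagonal. The factors depend smoothly on the matrices.

Put $R=O_MO_A^T$. The matrices $T_M\iota$ and $T_A\iota$ are the Cholesky factors of $(M^TM)'$ and $g$, padded with zeros. Hence
$$|M\iota-RA_0\iota|=|T_M\iota-T_A\iota|\le C|(M^TM)'-g|.\tag{3}$$
The map $u(x,z)=y(x)+R(x)A_0(x)\binom0z$ therefore satisfies $|\nabla u-RA^h|\le C\varrho$. Since $W\le C\operatorname{dist}^2(\cdot,SO(n))$ near $SO(n)$, the claim follows. ∎

### The cylinder

For $d=2$, $k=1$, let
$$Y(x)=(\sin x_1,\ x_2,\ 1-\cos x_1).$$

In general, let $m=d(d-1)/2\le k$. Choose unit vectors $\xi_1,\dots,\xi_m\in\mathbb R^{d-1}$ such that the $\xi_j\otimes\xi_j$ form a basis of the symmetric $(d-1)\times(d-1)$ matrices. Padding $\xi_j$ with zeros, define isometric immersions $Y_j:\mathbb R^{d+j-1}\to\mathbb R^{d+j}$ by
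$$Y_j(p)=\big(p+(\sin(\xi_j\cdot p)-\xi_j\cdot p)\,\xi_j,\ \ 1-\cos(\xi_j\cdot p)\big).$$
Let $Y=Y_m\circ\dots\circ Y_1$, regarded as a map into $\mathbb R^n$. Then
$$\nabla Y^T\nabla Y=\mathrm{Id},\qquad \partial_dY=e_d,\qquad Y(x)=\iota x+\tfrac12\sum_j(\xi_j\cdot x)^2e_{d+j}+O(|x|^3).$$
The first identity implies that all second derivatives of $Y$ are normal. By the expansion, the vectors $\partial_{ab}Y$ with $a\le b<d$ are linearly independent near $0$. Let $Z^{ab}$ be the dual basis in their span. These fields are smooth and normal.

Fix a closed cube $\mathcal Q$ centred at $0$ that contains $\bar\omega$ in its interior. Put $y_\kappa(x)=\kappa^{-1}Y(\kappa x)$.

**Proposition 7.** There is $\kappa_0>0$ with the following property. Let $N\ge1$, $0<\kappa\le\kappa_0$ and $0<\sigma\le1$. Let $H$ be a smooth symmetric $d\times d$ matrix field on $\mathcal Q$. Then there is a smooth $y:\mathcal Q\to\mathbb R^n$ with
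$$\|y-y_\kappa\|_2\le C\kappa\sigma,\qquad \|\nabla y^T\nabla y-\mathrm{Id}-\kappa^2\sigma H\|_0\le C\kappa^2\sigma^{N+1}.$$
The constant depends only on $N$, $\mathcal Q$, $Y$ and a bound on finitely many derivatives of $H$.

*Proof.* Choose $\kappa_0\le1$ so that the $Z^{ab}$ are defined on $\kappa_0\mathcal Q$. The linearized metric operator is
$$\mathcal L\psi=\nabla y_\kappa^T\nabla\psi+\nabla\psi^T\nabla y_\kappa .$$
By the product rule,
$$(\mathcal L\psi)_{ij}=\partial_i(\psi\cdot\partial_jy_\kappa)+\partial_j(\psi\cdot\partial_iy_\kappa)-2\psi\cdot\partial_{ij}y_\kappa.\tag{4}$$

Given a symmetric field $F$, define for $a\le b<d$
$$w_d=\frac12\int_0^{x_d}F_{dd},\qquad w_a=\int_0^{x_d}(F_{ad}-\partial_aw_d),\qquad \phi_{ab}=\frac12(\partial_aw_b+\partial_bw_a-F_{ab}),$$
where the integrals are in the last variable. Set
$$\mathcal TF=\sum_{i=1}^dw_i\,\partial_iy_\kappa+\frac1\kappa\sum_{a\le b<d}\phi_{ab}\,Z^{ab}(\kappa x).$$
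Then $\mathcal TF\cdot\partial_iy_\kappa=w_i$ and $\mathcal TF\cdot\partial_{ab}y_\kappa=\phi_{ab}$, while $\partial_{id}y_\kappa=0$. So (4) and the formulas above give
$$\mathcal L\mathcal TF=F,\qquad \|\mathcal TF\|_j\le C_j\kappa^{-1}\|F\|_{j+2},\tag{5}$$
with $C_j$ independent of $\kappa$.

Define $\psi_0=0$ and
$$\psi_{l+1}=\mathcal T\big(\kappa^2\sigma H-\nabla\psi_l^T\nabla\psi_l\big).$$
We claim that for all $l\ge1$ and $j\ge0$,
$$\|\psi_l\|_j\le C_{l,j}\,\kappa\sigma,\qquad \|\psi_l-\psi_{l-1}\|_j\le C_{l,j}\,\kappa\sigma^l.\tag{6}$$
For $l=1$ this follows from (5). If it holds up to $l$, then
$$\|\psi_{l+1}-\psi_l\|_j\le\frac C\kappa\big(\|\psi_l\|_{j+3}+\|\psi_{l-1}\|_{j+3}\big)\|\psi_l-\psi_{l-1}\|_{j+3}\le C\kappa\sigma^{l+1}.$$
Since $\sigma\le1$, both bounds in (6) follow for $l+1$.

Take $y=y_\kappa+\psi_N$. By (5),
$$\nabla y^T\nabla y-\mathrm{Id}-\kappa^2\sigma H=\nabla\psi_N^T\nabla\psi_N-\nabla\psi_{N-1}^T\nabla\psi_{N-1}.$$
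By (6), the right side is $O(\kappa^2\sigma^{N+1})$. ∎

### Proof of Theorem 1(a) and of the upper bound in Theorem 4

Extend $S$ smoothly to $\mathcal Q$. Then $g=\mathrm{Id}+\epsilon H$, where $H=(2S+\epsilon S^2)'$ is bounded in every $C^j$.

We may assume $0<\beta<\alpha/2$. Apply Proposition 7 with
$$\kappa=h^{\beta/2},\qquad \sigma=\epsilon/\kappa^2=h^{\alpha/2-\beta},$$
and with a fixed $N$ so large that $\sigma^{N}\le h$. The matrix $M=[\nabla y,e_{d+1},\dots,e_n]$ satisfies $\|M-\mathrm{Id}\|_1\le C\kappa$. In Lemma 6 we therefore have
$$\varrho\le Ch\,(\kappa+\epsilon+h^{\gamma/2}),$$
where the last term is absent if $B=0$. This proves both bounds. ∎

### Proof of Theorem 1(c)

Here $S'=\operatorname{sym}\nabla w$ on $\omega$ for some $w$. The identity
$$\partial_{jl}w_i=\partial_je_{il}+\partial_le_{ij}-\partial_ie_{jl},\qquad e=\operatorname{sym}\nabla w,\tag{7}$$
shows that $w$ is smooth up to the boundary. Extend $w$ and $S$ smoothly with compact support.

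The map $\Phi=\mathrm{id}+\epsilon w$ is a diffeomorphism, and on $\omega$
$$g-\nabla\Phi^T\nabla\Phi=\epsilon^2\big((S^2)'-\nabla w^T\nabla w\big).$$
Thus $g=\Phi^*(\mathrm{Id}+\epsilon^2H)$ with $H$ bounded in every $C^j$. Repeat the preceding proof with $0<\beta<\alpha$ and $\sigma=\epsilon^2/\kappa^2$, using $y\circ\Phi$ in place of $y$. ∎

## 3. Compactness and lower bounds

### Proof of Theorem 3(a)

We use the following consequence of geometric rigidity ([JL, Lemma 2.1], from [LMP1, Theorem 1.6]). If $0<\delta\le\min\{\alpha,\gamma\}$ and $I^h(u^h)\le Ch^{2+\delta}$, then there are $R^h\in W^{1,2}(\omega,SO(3))$ with
$$\frac1h\int_{\Omega^h}|\nabla u^h-R^hA^h|^2\le Ch^2\tau^2,\qquad \int_\omega|\nabla R^h|^2\le C\tau^2.\tag{8}$$
We pass to subsequences without comment.

*Step 1: compactness.* By Poincaré's inequality, the mean of $R^h$ lies within $C\tau$ of $SO(3)$. Rotating $u^h$ by the inverse of its polar factor, we may assume that this mean is symmetric and within $C\tau$ of $\mathrm{Id}$.

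Then $P^h=(R^h-\mathrm{Id})/\tau$ converges to some $P$, weakly in $W^{1,2}$ and strongly in $L^4$. Orthogonality of $R^h$ gives
$$\operatorname{sym}P^h=-\tfrac\tau2(P^h)^TP^h.\tag{9}$$
So $P$ is skew. Its mean is also symmetric, hence zero.

Translate $u^h$ so that $V^h=V^h[u^h]$ has mean zero. By (8),
$$\nabla V^h=P^h\iota+\frac\epsilon\tau R^hS\iota+O_{L^2}(h).\tag{10}$$
Since $\epsilon\le\tau^2$, we get $V^h\to V$ in $W^{1,2}$ with $\nabla V=P\iota$. The gradient of $(V_1,V_2)$ is skew, hence constant, and it has mean zero. Therefore $V=ve_3$ with $v\in W^{2,2}$, and
$$Pe_i=\partial_iv\,e_3\quad(i=1,2),\qquad Pe_3=-\iota\nabla v .$$

*Step 2: the constraint.* Since $\delta<2$, we have $h/\tau\to0$. By (9) and (10),
$$\tau^{-1}\operatorname{sym}\nabla(V_1^h,V_2^h)\to-\tfrac12\nabla v\otimes\nabla v+\mu S'\quad\text{in }L^2 .$$
Symmetric gradients form a closed subspace of $L^2$ by Korn's inequality. Hence $v\in\mathcal A$.

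*Step 3: the limiting strain.* On $\Omega^1$ write
$$F^h(x,t)=\nabla u^h(x,ht)=R^h(x)A^h(x,ht)+h\tau\,\Xi^h(x,t).$$
By (8), $\Xi^h\rightharpoonup\Xi$ in $L^2$. Also $(F^h-\mathrm{Id})/\tau\to P$ in $L^2$.

For $i=1,2$ we have $\partial_t(F^he_i)=h\,\partial_i(F^he_3)$ in distributions. Dividing by $h\tau$ and passing to the limit gives $\partial_t\Xi e_i+\nu Be_i=\partial_i(Pe_3)$. Thus
$$\Xi'(x,t)=\Xi_0(x)-t(\nabla^2v+\nu B')$$
for some $\Xi_0\in L^2(\omega)$.

*Step 4: the energy.* Put $G^h=(R^h)^T\Xi^h(A^h)^{-1}$, so that the energy density equals $W(\mathrm{Id}+h\tau G^h)$. Let $\chi^h$ be the indicator of $\{|G^h|\le(h\tau)^{-1/2}\}$. Then $\chi^h\to1$ and $R^h\to\mathrm{Id}$ boundedly in measure, so $\chi^hG^h\rightharpoonup\Xi$ in $L^2$. Taylor's formula and convexity of $Q_3$ give
$$\liminf\frac{I^h(u^h)}{h^2\tau^2}\ge\liminf\frac12\int_{\Omega^1}Q_3(\chi^hG^h)\ge\frac12\int_{\Omega^1}Q_2(\Xi')\ge J(v).\qquad∎$$

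### Proof of Theorem 1(b)

If the bound fails along a sequence, Theorem 3(a) gives $v\in\mathcal A$ with $J(v)=0$. Then $\nabla^2v=-\nu B'$. Hence $\nu\operatorname{curl}B'=0$ and $\nu\det B'=\det\nabla^2v=\mu f$, contradicting (N). ∎

### Proof of the lower bound in Theorem 4

The rigidity theorem [FJM1] states that on a bounded Lipschitz domain,
$$\min_{R\in SO(n)}\|\nabla u-R\|_{L^2}\le C\|\operatorname{dist}(\nabla u,SO(n))\|_{L^2}.$$
The constant is scale invariant and uniform over uniformly bi-Lipschitz images of the domain.

Fix indices and $\varphi\in C_c^\infty(\omega)$ with $\int\varphi\,\mathfrak C(S')_{ijlm}\ne0$. Given $u$, let $y$ be the mollification at scale $h$ of its average in $z$. For $x\in\operatorname{supp}\varphi$, put $D_x=B_h(x)\times B_{h/2}(0)$ and
$$e(x)=\frac1{|D_x|}\int_{D_x}W\big(\nabla u(A^h)^{-1}\big)+h^2\epsilon^2 .$$
The oscillation of $A^h$ on $D_x$ is $O(h\epsilon)$. Rigidity for $u\circ A_0(x)^{-1}$ therefore gives a rotation $R_x$ such that the mean of $|\nabla u-R_xA_0(x)|^2$ over $D_x$ is at most $Ce(x)$. Consequently
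$$|\nabla y(x)-R_xA_0(x)\iota|^2+h^2|\nabla^2y(x)|^2\le Ce(x).$$

Let $\mathcal E=\int_{\operatorname{supp}\varphi}e$, so that $\mathcal E\le C(I^h(u)+h^2\epsilon^2)$. On $\operatorname{supp}\varphi$ we have $\|\nabla y^T\nabla y-g\|_{L^1}\le C(\mathcal E^{1/2}+\mathcal E)$. Test the identity
$$\mathfrak C(\nabla y^T\nabla y)_{ijlm}=2\partial_{im}y\cdot\partial_{jl}y-2\partial_{il}y\cdot\partial_{jm}y$$
against $\varphi$, and use $g=\mathrm{Id}+2\epsilon S'+O(\epsilon^2)$. This gives
$$c\,\epsilon\le C\big(\epsilon^2+\mathcal E^{1/2}+h^{-2}\mathcal E\big).$$
Hence $\mathcal E\ge c\min\{\epsilon^2,h^2\epsilon\}=ch^2\epsilon$, because $\alpha\le4$. Since $h^2\epsilon^2=o(h^2\epsilon)$, we conclude that $I^h(u)\ge ch^2\epsilon$. ∎

## 4. Recovery sequences

From now on $d=2$ and $k=1$.

**Lemma 8.** Let $v\in W^{2,2}(\omega)$. Suppose $y^h\in C^\infty(\bar\omega,\mathbb R^3)$ satisfy:

1. $\|\nabla y^h-\iota\|_{L^\infty}+h\|\nabla^2y^h\|_{L^\infty}\to0$;
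2. $(y^h-\iota x)/\tau\to ve_3$ in $W^{2,2}$;
3. $\|(\nabla y^h)^T\nabla y^h-g\|_{L^2}=o(h\tau)$.

Then there are $u^h$ with $V^h[u^h]\to ve_3$ in $W^{1,2}$ and $(h\tau)^{-2}I^h(u^h)\to J(v)$.

*Proof.* Take $M=[\nabla y^h,e_3]$ and $R$ as in the proof of Lemma 6. Then $R\to\mathrm{Id}$ uniformly. Put $b=RA_0e_3=O_MT_Ae_3$.

We have $T_A=\mathrm{Id}+O(\epsilon)$ in $C^1$. The vector $O_Me_3$ is the unit normal to $y^h$. It is a smooth function of $\nabla y^h$, whose differential at $\iota$ is $F\mapsto-(F_{31},F_{32},0)$. Hypotheses 1 and 2 therefore give
$$\tau^{-1}\nabla b\to-\iota\nabla^2v\ \text{ in }L^2,\qquad h\|\nabla b\|_{L^\infty}\to0 .$$

For $q\in C^\infty(\bar\omega,\mathbb R^3)$, set $u^h=y^h+zb+\frac\tau2z^2q$. Then $V^h[u^h]\to ve_3$, and
$$\nabla u^h-RA^h=[\nabla y^h-RA_0\iota,\,0]+z\big([\nabla b,\tau q]-h^{\gamma/2}RB\big)+\tfrac\tau2z^2[\nabla q,0].$$
By (3), this tends to zero uniformly. After setting $z=ht$ and dividing by $h\tau$, it converges in $L^2(\Omega^1)$ to $t\big([-\iota\nabla^2v,q]-\nu B\big)$, by (3) and hypothesis 3. Taylor's formula gives
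$$(h\tau)^{-2}I^h(u^h)\to\frac1{24}\int_\omega Q_3\big([-\iota\nabla^2v,q]-\nu B\big).$$
The infimum of the right side over smooth $q$ is $J(v)$. A diagonal argument finishes the proof. ∎

### Proof of Theorem 3(b)

Let $v\in\mathcal A$, with associated $w$. Then $\operatorname{sym}\nabla w\in W^{1,p}$ for all $p<2$, so $w\in W^{2,p}$ by (7). Extend $v$ and $w$ with compact support, preserving these regularities. Their gradients lie in every $L^r$ with $r<\infty$.

Let $v_h,w_h$ be their mollifications at scale $h$. Young's inequality gives, for each $\eta>0$,
$$\|\nabla(v_h,w_h)\|_{L^\infty}+\|\nabla^2w_h\|_{L^2}+h\|\nabla^2(v_h,w_h)\|_{L^\infty}\le C_\eta h^{-\eta}.$$
Moreover $\|\nabla(v_h-v,w_h-w)\|_{L^p}\le C_ph$ for $p<2$. By Hölder's inequality, the defect
$$D_h=\operatorname{sym}\nabla w_h+\tfrac12\nabla v_h\otimes\nabla v_h-\mu S'$$
is $O(h)$ in $L^p(\omega)$ for every $p<2$. It is also bounded in $L^4(\omega)$. Interpolation gives $\|D_h\|_{L^2(\omega)}\le C_\eta h^{1-\eta}$.

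Fix $\eta<\delta/2$ and put $y^h=(x+\tau^2w_h,\ \tau v_h)$. Hypotheses 1 and 2 of Lemma 8 hold, and
$$\|(\nabla y^h)^T\nabla y^h-g\|_{L^2}\le C\big(\tau^2h^{1-\eta}+\tau^4+|\epsilon-\mu\tau^2|\big).$$
The first term is $o(h\tau)$ by the choice of $\eta$. The second is $o(h\tau)$ because $\delta>2/3$. The third vanishes if $\gamma\ge\alpha/2$. Otherwise it equals $h^{\alpha/2}$, which is $o(h\tau)$ because $\alpha>2+\gamma$.

So Lemma 8 applies. Convergence of the infima follows from this and part (a). ∎

### Proof of Theorem 3(c)

Here $\mu=0$, so $\det\nabla^2v=0$ almost everywhere for $v\in\mathcal A$. Part (a) gives the lower bound.

For the upper bound, by continuity it suffices to treat $F=\lambda\,\xi\otimes\xi$ with $|\xi|=1$ and $\lambda\ne0$. Apply Proposition 7 to $g$ in coordinates where $\xi=e_1$, with
$$\kappa=|\lambda|\tau,\qquad \sigma=\epsilon/\kappa^2=\lambda^{-2}h^{\alpha/2-\gamma},$$
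and with $N$ large. Reverse the sign of the third component if $\lambda<0$. The resulting maps satisfy the hypotheses of Lemma 8 with $v=\frac12x\cdot Fx$. ∎

## 5. Proof of Theorem 2

We look for an exact isometric immersion of $g$ with second fundamental form $\sqrt\epsilon\,\Pi$, where $\Pi=\begin{pmatrix}a&b\\b&c\end{pmatrix}$. The Christoffel symbols of $g$ are $O(\epsilon)$, and its Gauss curvature is $\epsilon f+O(\epsilon^2)$. The Gauss–Codazzi equations therefore read
$$ac-b^2=f_\epsilon,\qquad \partial_2a-\partial_1b=\epsilon\,\ell_1(\Pi),\qquad \partial_2b-\partial_1c=\epsilon\,\ell_2(\Pi).\tag{11}$$
Here $\ell_1,\ell_2$ are linear forms. Their coefficients and $f_\epsilon$ are smooth in $(x,\epsilon)$, and $f_0=f$.

It suffices to find $C^2$ solutions of (11) on $\omega$ with $\sup|\Pi|$ bounded as $\epsilon\to0$. Indeed, Bonnet's theorem then gives an isometric immersion $y$ with unit normal $\mathbf n$. The matrix $M=[\nabla y,\mathbf n]$ satisfies $|\nabla M|\le C\sqrt\epsilon$, and Lemma 6 yields $E_h\le C(h^2\epsilon+h^{2+\gamma})$.

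### Analytic $S$

Let $\mathcal K$ be the closed convex hull of $\omega$. Choose coordinates in which a longest chord of $\mathcal K$ lies on the $x_1$-axis. Then $\mathcal K$ projects orthogonally onto this chord. Hence $\mathcal K$ is mapped into itself by $(x_1,x_2)\mapsto(x_1,\vartheta x_2)$ for $0\le\vartheta\le1$.

For $0<\zeta\le1$ and small $\epsilon\le\zeta^2$, substitute
$$a=\zeta^{-2}(1+p),\qquad b=\zeta^{-1}q,\qquad c=\frac{\zeta^2f_\epsilon+q^2}{1+p}.$$
The first equation in (11) holds identically. The other two become
$$\partial_2p=\zeta\,\partial_1q+\epsilon\zeta^2\ell_1(\Pi),\qquad \partial_2q=\zeta\,\partial_1c+\epsilon\zeta\,\ell_2(\Pi).$$
For $U=(p,q)$ this system has the form
$$\partial_2U=\zeta\big(\mathcal P(x,U)\,\partial_1U+\mathcal R(x,U)\big).\tag{12}$$
There is $\rho_0>0$ such that $\mathcal P,\mathcal R$ are holomorphic for $|U|\le1/2$ and complex $x$ within distance $\rho_0$ of $\mathcal K$. They are bounded and Lipschitz in $U$ there, uniformly in $\zeta$ and $\epsilon$, because $\epsilon\le\zeta^2$.

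We solve (12) by Walter's weighted contraction argument [W]. On $\mathbb C\times\mathbb R$ put
$$\rho(x)=\rho_0-\operatorname{dist}(x,\mathcal K)-c_0|x_2|,\qquad c_0=\frac{\rho_0}{2\operatorname{diam}\mathcal K}.$$
Then $\rho>0$ on $\mathcal K$. By the invariance of $\mathcal K$,
$$\rho(x_1,t)\ge\rho(x)+c_0|x_2-t|\quad\text{for $t$ between $0$ and $x_2$.}\tag{13}$$

Consider continuous maps $V:\{\rho>0\}\to\mathbb C^2$ that are holomorphic in $x_1$ and real for real $x_1$. Those with $\|V\|=\sup\rho^{1/2}|V|<\infty$ form a Banach space. Cauchy's estimate on discs of radius $\rho/2$ gives $|\partial_1V|\le C\|V\|\rho^{-3/2}$. By (13), the primitive $U=\int_0^{x_2}V$ satisfies
$$|U|\le C\|V\|,\qquad |\partial_1U|\le C\|V\|\rho^{-1/2}.$$

Fix a closed ball about $0$ in this space on which $|U|\le1/2$. On that ball, the map sending $V$ to the right side of (12) is bounded by $C\zeta$ and has Lipschitz constant at most $C\zeta$. For a fixed small $\zeta$ it has a fixed point, for all small $\epsilon$. The corresponding $U$ solves (12). It is smooth by holomorphy in $x_1$ and the equation. Since $\zeta$ is fixed, $\Pi$ is uniformly bounded.

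### Nonvanishing $f$

Using a cutoff near $\bar\omega$, extend the coefficients of (11) to $\mathbb R^2$. We arrange that $f_\epsilon$ keeps its strict sign, and that $f_\epsilon=\pm1$ and $\ell_i=0$ outside a compact set.

**Case $f>0$.** Let $D\supset\bar\omega$ be a disc centred at $0$. By [CNS], there is a uniformly convex $v_0\in C^\infty(\bar D)$ with $\det\nabla^2v_0=f_0$ and $v_0=0$ on $\partial D$. The operator
$$\mathcal J\Pi=\operatorname{diag}\Big(\int_0^{x_2}\ell_1(\Pi),\ -\int_0^{x_1}\ell_2(\Pi)\Big)$$
is bounded on $C^{2,1/2}(\bar D)$. For each $v\in C^{4,1/2}(\bar D)$, the field $\Pi=(1-\epsilon\mathcal J)^{-1}\nabla^2v$ solves the last two equations in (11).

It remains to solve $\det\Pi=f_\epsilon$ with $v=0$ on $\partial D$. The linearization in $v$ at $(\epsilon,v)=(0,v_0)$ is $\phi\mapsto\operatorname{cof}\nabla^2v_0:\nabla^2\phi$ with Dirichlet data. It is invertible by Schauder theory. The implicit function theorem gives the required solutions.

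**Case $f<0$.** We use Riemann invariants, following Rozhdestvenskii and Poznyak (see [P, HH]). Let $m=\sqrt{-f_\epsilon}$. For functions $r_+>r_-$, put
$$a=\frac{2m}{r_+-r_-},\qquad b=\frac{a(r_++r_-)}2,\qquad c=a\,r_+r_- .$$
Then $ac-b^2=f_\epsilon$. Differentiating $ar_\pm=b\pm m$ and $c=r_\pm(b\mp m)$ gives
$$a(\partial_2-r_\mp\partial_1)r_\pm\mp(\partial_2-r_\pm\partial_1)m=(\partial_2b-\partial_1c)-r_\pm(\partial_2a-\partial_1b).$$
So (11) is equivalent to
$$(\partial_2-r_\mp\partial_1)r_\pm=\frac{r_\pm-r_\mp}{2m}(\partial_2-r_\pm\partial_1)m+\epsilon\,(\ell_2-r_\pm\ell_1)(\Pi/a).\tag{14}$$
The entries of $\Pi/a$ are polynomials in $r_\pm$. Thus (14) is a smooth diagonal hyperbolic system for all values of $r_\pm$. We regard it as periodic in $x_1$, with time $x_2\in[-L,L]$, where the period and $L$ are large.

We use the standard stability theorem for symmetric hyperbolic systems [Ka]: a smooth solution on a compact time interval persists, and varies continuously, under small smooth changes of the data and parameters.

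For $\epsilon=0$, the pair $r_\pm=0$ solves (14). Hence, for a fixed small $\zeta>0$, there is a solution on $[-L,L]$ with $r_\pm=\pm\zeta$ at $x_2=-L$. Its difference $\Delta=r_+-r_-$ satisfies
$$(\partial_2-r_-\partial_1)\Delta=\Big(-\partial_1r_-+\frac{2\partial_2m-(r_++r_-)\partial_1m}{2m}\Big)\Delta .$$
So $\Delta$ has a positive minimum. Applying stability again, now in $\epsilon$, gives uniformly bounded solutions with $r_+-r_-$ bounded below. These yield the required $\Pi$. ∎

## 6. Proof of Theorem 5

Here the film is rolled tightly, with the geodesics $s=\text{const}$ as approximate rulings. We work on a closed square centred at $0$ that contains $\Psi(\bar\omega)$. Let $K=-G_{tt}/G$ be the Gauss curvature.

*Step 1: the structure equations.* Let $\lambda\ge1$ and $\sigma=\lambda^{-2}$. For functions $p,q,r$ define
$$\pi_1=\lambda p\,ds+\frac q{\lambda G^2}\,dt,\qquad \pi_2=\frac q{\lambda G}\,ds+\frac r\lambda\,dt,$$
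$$\theta=\begin{pmatrix}G\,ds\\dt\\0\end{pmatrix},\qquad \Lambda=\begin{pmatrix}0&G_t\,ds&-\pi_1\\-G_t\,ds&0&-\pi_2\\\pi_1&\pi_2&0\end{pmatrix}.$$
Direct calculation gives $d\theta+\Lambda\wedge\theta=0$. The skew matrix $F=d\Lambda+\Lambda\wedge\Lambda$ has entries
$$\begin{aligned}F_{12}&=\big(GK-pr+\sigma G^{-3}q^2\big)\,ds\wedge dt,\\ F_{31}&=\lambda\big(\sigma(G^{-2}q)_s+\sigma G_tr-p_t\big)\,ds\wedge dt,\\ F_{32}&=\lambda^{-1}\big(r_s-G^{-1}q_t\big)\,ds\wedge dt.\end{aligned}$$

*Step 2: an approximate solution.* Set $p_0=1$, $r_0=GK$ and $q_0=\int_0^tG\,\partial_sr_0$. For $j\ge1$ define successively
$$p_j=\int_0^t\big((G^{-2}q_{j-1})_s+G_tr_{j-1}\big),$$
$$r_j=G^{-3}\sum_{i=0}^{j-1}q_iq_{j-1-i}-\sum_{i=1}^jp_ir_{j-i},\qquad q_j=\int_0^tG\,\partial_sr_j .$$
These smooth functions do not depend on $\lambda$. Take $(p,q,r)=\sum_{j=0}^N\sigma^j(p_j,q_j,r_j)$. In the three brackets of Step 1, all powers of $\sigma$ up to $\sigma^N$ cancel. Hence
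$$|F|\le C_N\lambda^{-2N},\qquad |\Lambda|\le C_N\lambda .$$

*Step 3: reconstruction of the surface.* Let $X$ be the radial vector field and $\mathcal H$ the radial homotopy operator of the Poincaré lemma. The operator $\mathcal H$ is bounded in the sup norm and annihilates forms whose contraction with $X$ vanishes. It satisfies $\xi=d\mathcal H\xi+\mathcal Hd\xi$ for one-forms $\xi$.

Define a smooth $SO(3)$-valued map $R$ by solving $dR(X)=R\Lambda(X)$ along rays, with $R(0)=\mathrm{Id}$. The form $\mathcal E=R\Lambda R^T-dR\,R^T$ satisfies
$$\mathcal E(X)=0,\qquad d\mathcal E+\mathcal E\wedge\mathcal E=RFR^T.$$
Thus $\mathcal H\mathcal E=0$ and $\mathcal H(\mathcal E\wedge\mathcal E)=0$, so $\mathcal E=\mathcal H(RFR^T)$. It follows that $|\mathcal E|\le C\lambda^{-2N}$ and $|dR|\le C\lambda$.

Next, $d(R\theta)=-\mathcal E\wedge R\theta$. Hence $y=\mathcal H(R\theta)$ satisfies
$$|dy-R\theta|\le C\lambda^{-2N}.$$

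*Step 4: the energy.* Let $\Theta=\operatorname{diag}(G\circ\Psi,1)\nabla\Psi$, so that $\Theta^T\Theta=g$. Apply Lemma 6 to $y\circ\Psi$ and
$$M=(R\circ\Psi)\operatorname{diag}(\Theta,\ \operatorname{sign}\det\Theta).$$
Then $\varrho\le C_N(\lambda^{-2N}+h\lambda)$. For $0<\eta<1$, choose $\lambda=h^{-\eta/2}$ and $N\ge1/\eta$. This gives $E_h\le C_\eta h^{2-\eta}$. ∎
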